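\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\a}{\alpha}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\br}{\bar r}
\newcommand{\bigo}{\mathcal O}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title[Extreme slowdowns via moments]{Extreme slowdowns of excited random walks via moment estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60K35; Secondary: 60F10, 60J10, 60K37}
\keywords{excited random walk, slowdown, Lyapunov function}

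\begin{abstract}
We give a short proof of Peterson's theorem on the probabilities $P(X_n<n^\gamma)$ and $P(T_{n^\gamma}>n)$, where $X_n$ is a transient excited random walk on $\Z$ and $T_m$ is its hitting time of $m$. For $\gamma\le 1/2$ the proof is an elementary computation of moments of edge local times. It needs no diffusion limits, no overshoot estimates and no conditioned processes. For $\gamma>1/2$ we use in addition one tail estimate of Kosygina and Mountford, on which the original proof also relies.
\end{abstract}

\maketitle

\section{Introduction and main results}

An excited random walk is a nearest neighbor walk whose bias at a site depends on how often it has been there before. Such walks originate with Benjamini and Wilson \cite{BW}, and we work with the one-dimensional model of Zerner \cite{Ze} and Kosygina and Zerner \cite{KZ08}. Fix a \emph{cookie environment}, that is, an array $\w=\{\w(x,j)\}_{x\in\Z,\,j\ge1}$ of numbers in $[0,1]$. Under the \emph{quenched} law $P_\w$ the walk $\{X_n\}_{n\ge0}$ starts at $0$, and when it is at $x$ for the $j$-th time it moves to $x+1$ with probability $\w(x,j)$ and otherwise to $x-1$. The environment is itself random, with law $\P$ and expectation $\E$, and $P(\cdot)=\E[P_\w(\cdot)]$ is the \emph{averaged} law. We impose the three usual conditions throughout.

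\begin{asm}\label{asmM}
For some integer $M$, $\P$-a.s.\ $\w(x,j)=1/2$ whenever $j>M$.
\end{asm}

\begin{asm}\label{asmiid}
The stacks $\w(x,\cdot)$, $x\in\Z$, are independent and identically distributed.
\end{asm}

\begin{asm}\label{asmnd}
Both $\E\big[\prod_{j=1}^M\w(0,j)\big]$ and $\E\big[\prod_{j=1}^M(1-\w(0,j))\big]$ are positive.
\end{asm}

\subsection{Previous results}
Write $T_m=\inf\{n\ge 0:X_n=m\}$, with $T_x=T_{\fl{x}}$ for real $x$. The results that concern us are all expressed through the mean total drift of a stack,
\[
 \d=\E\bigg[\sum_{j=1}^M(2\w(0,j)-1)\bigg].
\]

\textbf{Transience and speed.} If $\d>1$ then $X_n\to+\infty$, $P$-a.s.\ \cite{Ze,KZ08}. The limiting speed is positive exactly when $\d>2$ \cite{BS1,KZ08}.

\textbf{Rate of growth.} For $\d\in(1,2)$ the position $X_n$ has order $n^{\d/2}$, and for $\d=2$ it has order $n/\log n$ \cite{BS2,KM}.

\textbf{Linear slowdowns.} For $\d>2$ and $v>0$ smaller than the speed, $P(X_n<nv)=n^{1-\d/2+o(1)}$ \cite{P12}.

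\subsection{Main results - a moment proof of the slowdown asymptotics}
Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[Peterson {\cite[Theorem 1.1]{P15}}]\label{th:main}
Suppose that Assumptions \ref{asmM}--\ref{asmnd} hold and that $\d>1$.
\begin{enumerate}
\item\label{super} For a constant $A>0$ and every $\gamma\in(\frac12,1\wedge\frac\d2)$,
\[
 P(T_{n^\gamma}>n)\sim P(X_n<n^\gamma)\sim An^{\gamma-\d/2}\quad\text{as }n\to\infty.
\]
\item\label{sub} For every $\gamma\in(0,\frac12]$,
\[
 P(T_{n^\gamma}>n)\asymp n^{2\gamma-\frac{1+\d}2}\quad\text{and}\quad P(X_n<n^\gamma)\asymp n^{\frac{1-\d}2}.
\]
\end{enumerate}
\end{thm}

Here $\sim$ means that the ratio of the two sides tends to $1$, and $\asymp$ that it stays between two positive constants. We obtain part \ref{sub} in the following uniform version.

\begin{thm}\label{th:unif}
Under the same hypotheses there are $c,C>0$ such that, for all integers $n\ge1$ and $1\le m\le2\sqrt n$,
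\begin{gather}
 c\,m^2n^{-\frac{1+\d}2}\le P(T_m>n)\le C\,m^2n^{-\frac{1+\d}2},\label{Tunif}\\
 c\,n^{\frac{1-\d}2}\le P(X_n<0)\le P(X_n\le\sqrt n)\le C\,n^{\frac{1-\d}2}.\label{Xunif}
\end{gather}
\end{thm}

Most of the work in \cite{P15}, which contains the only earlier proof we know, goes into part \ref{sub}. That proof involves three branching processes, one of them conditioned to die out. It takes from \cite{KM,KZ14} a diffusion limit for each of them, together with estimates on overshoots, exit probabilities, occupation times and extinction probabilities. It then adds a multiscale bound on the total progeny and a generating function bound on the population size.

We replace all of this by one observation. Let $Z_t$ be the number of left steps from the site $-t$ before time $T_m$. Then
\[
 E[Z_t^{1+\d}]\asymp m^2\qquad\text{uniformly in }t\ge0.
\]
The reason is that the numbers of left steps, read from $m$ downwards, form a Markov chain. On the positive half-line $k^\d$ is nearly harmonic for this chain except at $k=0$, so the moment of order $\d$ grows linearly and the moment of order $1+\d$ grows quadratically. On the negative half-line $k^{1+\d}$ is nearly harmonic, so the latter moment keeps its size. The upper bound in \eqref{Tunif} then comes from the inequalities of H\"older and Markov. The lower bounds in both \eqref{Tunif} and \eqref{Xunif} come from a Paley--Zygmund argument with the moment of order $2+\d$.

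\begin{rem}
We quote two facts about excited random walks, both of which are also quoted in \cite{P15}. The first is transience, needed only to know that $T_m<\infty$. The second is Theorem \ref{th:KM} below, due to Kosygina and Mountford, which is needed only for part \ref{super}. No result of \cite{P15} is used.
\end{rem}

\begin{rem}
Several of the ideas below are borrowed. The branching description of local times goes back at least to \cite{KKS}, and was adapted to this model in \cite{BS1,KZ08}. Lyapunov functions and moment recursions for near-critical chains are due to Lamperti \cite{L60,L62}. See \cite{DKW} for the modern theory, which includes corrected test functions and sharp return time estimates, and \cite{KOS} for an application of Lyapunov functions to the recurrence of excited walks. The doubling argument in Lemma \ref{lem:life} is in the spirit of Nash \cite{Nash}. From Peterson \cite{P12,P15} we take the backtracking bound of Lemma \ref{lem:back} and the strategy of confining the walk to an interval whose cookies have been eaten. Our proof of part \ref{super} also follows his regeneration scheme. There we only replace the large deviation theorems that he invokes by Bonferroni's inequality and a standard truncation (see \cite{Nag}).
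\end{rem}

Section \ref{sec:BP} sets up the branching processes and their Lyapunov functions. Part \ref{super} of Theorem \ref{th:main} is proved in Section \ref{sec:super}. The bounds \eqref{Tunif} and \eqref{Xunif} are proved in Sections \ref{sec:T} and \ref{sec:X}, which do not depend on Section \ref{sec:super}.

From now on $\d>1$. The letters $c,C$ stand for positive constants that depend only on $\P$ and $M$ and may differ at each occurrence.

\section{Branching processes and Lyapunov functions}\label{sec:BP}

\subsection{The two branching processes}
Given $\w$, let $B_{x,j}$ be independent Bernoulli variables with means $\w(x,j)$. We let the walk step right on its $j$-th visit to $x$ if and only if $B_{x,j}=1$. For $k\ge1$ let $F_x(k)$ be the number of zeros that precede the $k$-th one in $(B_{x,j})_{j\ge1}$, and put $F_x(0)=0$. Under $P$ the $F_x$ are i.i.d.\ nondecreasing random functions. Assumption \ref{asmnd} implies that
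\begin{equation}\label{ellip}
 P(F_0(k)=0)>0\quad\text{and}\quad P(F_0(1)\ge k)>0\qquad\text{for all }k.
\end{equation}
If $k\ge M$ and $R=\sum_{j\le M}B_{0,j}$, then separating the first $M$ tosses from the rest gives
\begin{equation}\label{Frep}
 F_0(k)-k=(M-2R)+\sum_{j=1}^{k-R}(G_j-1),
\end{equation}
where the $G_j$ are i.i.d.\ geometric variables with mean $1$ and variance $2$, independent of $R$. Note that $E[M-2R]=-\d$.

Let $D_x^n$ be the number of steps from $x$ to $x-1$ among the first $n$ steps of the walk. If $X_n>x$, then the walk has made $D_{x+1}^n+\ind{x\ge0}$ steps from $x$ to $x+1$, and its last departure from $x$, if there was one, was to the right. Hence
\begin{equation}\label{RK}
 D_x^n=F_x\big(D_{x+1}^n+\ind{x\ge0}\big)\qquad\text{for all }x<X_n.
\end{equation}
Fix a target site $m\ge1$ and define, for $i\ge0$,
\[
 V_0=0,\quad V_{i+1}=F_{m-1-i}(V_i+1),\qquad\qquad Z_0=V_m,\quad Z_{i+1}=F_{-1-i}(Z_i).
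\]
These Markov chains are the \emph{backward} and \emph{left forward} branching processes of \cite{P15}. The law of $V$ does not depend on $m$. The chain $Z$ is absorbed at $0$, and $Z_i\le V_{m+i}$ by monotonicity. Since $T_m<\infty$ a.s., \eqref{RK} shows that $D_{m-i}^{T_m}=V_i$ for $0\le i\le m$ and $D_{-i}^{T_m}=Z_i$ for $i\ge0$. Counting steps, we get
\begin{equation}\label{Trep}
 T_m=m+2\sum_{i=0}^{m-1}V_i+2\sum_{i=0}^\infty Z_i.
\end{equation}

\subsection{Lyapunov functions}
We treat the two chains together. Let $Y$ be a chain with the transition probabilities of either $V$ or $Z$, and set
\[
 \a=\d\ \text{ in the case of }V,\qquad\qquad \a=1+\d\ \text{ in the case of }Z.
\]
In both cases $\a>1$. Write $L\phi(k)=E[\phi(Y_1)\mid Y_0=k]-\phi(k)$. This is finite whenever $\phi$ grows at most polynomially.

\begin{lem}\label{lem:drift}
For each $q>0$, as $k\to\infty$,
\[
 Lk^q=q(q-\a)k^{q-1}+\bigo(k^{q-3/2}).
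\]
\end{lem}

\begin{proof}
Let $Y_0=k\ge M$ and $\Delta=Y_1-k$. By \eqref{Frep} and the usual moment bound for sums of centered i.i.d.\ variables,
\begin{equation}\label{incr}
 E[\Delta]=1-\a,\qquad E[\Delta^2]=2k+\bigo(1),\qquad E|\Delta|^s=\bigo(k^{s/2})\quad\text{for each }s\ge2.
\end{equation}
Uniformly in $u\ge-1$ we have $(1+u)^q=1+qu+\frac{q(q-1)}2u^2+\bigo(|u|^3+|u|^{q+3})$. Put $u=\Delta/k$, multiply by $k^q$ and take expectations.
\end{proof}

Thus $k^\a$ is almost harmonic, and a lower order correction gives its drift either sign.

\begin{lem}\label{lem:lyap}
If the constant $K$ is large enough, then the functions
\begin{gather*}
 \ell(k)=k+K\ind{k>0},\\
 f(k)=k^\a+k^{\a-1/4}+K\ind{k>0},\qquad g(k)=\big(k^\a-k^{\a-1/4}-K\big)_+
\end{gather*}
satisfy $L\ell(k)\le1-\a$, $Lf(k)\le0$ and $Lg(k)\ge0$ for all $k\ge1$.
\end{lem}

\begin{proof}
By \eqref{incr}, $Lk=1-\a$ for $k\ge M$. By Lemma \ref{lem:drift},
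\[
 L\big(k^\a\pm k^{\a-1/4}\big)=\mp\tfrac14\big(\a-\tfrac14\big)k^{\a-5/4}+\bigo(k^{\a-3/2}),
\]
and this has the sign of its leading term for all $k$ beyond some $k_0\ge M$. By \eqref{ellip}, $L\ind{k>0}<0$ at every $k\ge1$. So for large $K$ the inequalities for $\ell$ and $f$ hold both beyond $k_0$ and at the finitely many remaining states. Take also $K\ge k_0^\a$. If $g(k)>0$, then $k>k_0$ and $Lg(k)\ge L(k^\a-k^{\a-1/4})\ge0$. If $g(k)=0$, then $Lg(k)\ge0$ because $g\ge0$.
\end{proof}

We fix such a $K$ for each of the two chains, and record that
\begin{equation}\label{comp}
 \tfrac12k^\a-C\le g(k)\le k^\a\le f(k)\le Ck^\a\qquad\text{for all integers }k\ge0.
\end{equation}

\subsection{Further branching process estimates}
Sharp lifetime estimates for a fixed initial state appear in \cite{KM,KZ14}. We need only an upper bound, but for an arbitrary initial law.

\begin{lem}\label{lem:life}
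Let $\s=\inf\{i\ge0:Y_i=0\}$. For any law of $Y_0$ and any integer $t\ge1$,
\[
 E[Y_t^\a;\,\s>t]\le CE[Y_0^\a]\qquad\text{and}\qquad P(\s>t)\le Ct^{-\a}E[Y_0^\a].
\]
\end{lem}

\begin{proof}
We may assume that $a=E[Y_0^\a]\in(0,\infty)$. The first bound follows from \eqref{comp}, since $f(Y_{t\wedge\s})$ is a supermartingale. The process $\ell(Y_{t\wedge\s})+(\a-1)(t\wedge\s)$ is a supermartingale too, so $E[\s\mid Y_0=k]\le Ck$. The Markov property, H\"older's inequality and the first bound now give
\[
 tP(\s>2t)\le E[(\s-t)_+]\le CE[Y_t;\,\s>t]\le Ca^{1/\a}P(\s>t)^{1-1/\a}.
\]
In terms of $u(t)=t^\a P(\s>t)/a$, this says that $u(2t)\le C_0u(t)^{1-1/\a}$ for a constant $C_0\ge1$. Since $u(1)\le P(Y_0\ge1)/a\le1$, induction gives $u(2^j)\le C_0^\a$ for all $j\ge 0$. The bound for other $t$ follows because $P(\s>t)$ is nonincreasing.
\end{proof}

Let $0=r_0<r_1<r_2<\cdots$ be the successive zeros of $V$. They cut $V$ into i.i.d.\ cycles. Lemma \ref{lem:life}, applied with $Y_0=V_1$, gives
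\begin{equation}\label{rtail}
 P(r_1>t)\le Ct^{-\d},\qquad t>0.
\end{equation}
In particular $\br=E[r_1]<\infty$. If $N(t)$ denotes the number of zeros of $V$ in $[0,t)$, then by the elementary renewal theorem
\begin{equation}\label{renew}
 E[N(t)]=\sum_{k\ge1}P(r_{k-1}<t)\sim t/\br\qquad\text{as }t\to\infty.
\end{equation}
The next lemma, a form of \cite[Lemma 6.1]{P12}, turns upper bounds for hitting times into upper bounds for the position.

\begin{lem}\label{lem:back}
For all positive integers $k,m,n$,
\[
 P(X_n\le m)\le P(T_{m+k}>n)+Ck^{1-\d}.
\]
\end{lem}

\begin{proof}
Suppose that $T_{m+k}\le n$ and $X_n\le m$. Since $T_n\ge n$, the walk steps left from every site of $(m,m+k]$ before time $T_n$. So the chain $V$ with target $n$ is positive at all times in $[n-m-k,n-m)$. Summing over the last zero of $V$ before this interval bounds the probability of that event by $\sum_{j\ge k}P(r_1>j)$. Now use \eqref{rtail}.
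\end{proof}

Finally, a population of size $k$ usually keeps roughly that size for a number of generations proportional to $k$.

\begin{lem}\label{lem:stay}
There is $\e_0\in(0,1/(4M^2)]$ with the following property. If $Y$ has the transition probabilities of $Z$ and $Y_0=k\ge2M$, then
\[
 P\big(|Y_i-k|\le k/2\text{ for all }0\le i\le\e_0k\big)\ge3/4.
\]
\end{lem}

\begin{proof}
Let $\tau=\inf\{i:|Y_i-k|>k/2\}$ and $j=\fl{\e_0k}$. By \eqref{incr}, $H_i=Y_{i\wedge\tau}-k+\d\,(i\wedge\tau)$ is a martingale and $E[H_j^2]\le Ckj$. As $\d\le M$, we have $\d j\le k/4$, so $\tau\le j$ forces $|H_j|\ge k/4$. By Chebyshev's inequality this has probability at most $16C\e_0$, which is at most $1/4$ when $\e_0$ is small.
\end{proof}

\section{Superdiffusive slowdowns}\label{sec:super}

Here we prove part \ref{super} of Theorem \ref{th:main}. Let $S_k=\sum_{r_{k-1}\le i<r_k}V_i$ be the total population in the $k$-th cycle of $V$.

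\begin{thm}[Kosygina and Mountford {\cite[Theorem 2.2]{KM}}]\label{th:KM}
Under Assumptions \ref{asmM}--\ref{asmnd}, if $\d>0$ then $t^{\d/2}P(S_1>t)$ converges as $t\to\infty$ to a limit $C_1\in(0,\infty)$.
\end{thm}

Fix $\gamma\in(\frac12,1\wedge\frac\d2)$. We claim that for every sequence of integers $m=m(n)\asymp n^\gamma$,
\begin{equation}\label{superT}
 P(T_m>n)\sim a_n:=Amn^{-\d/2},\qquad\text{where }A=2^{\d/2}C_1/\br.
\end{equation}
Note that $a_n\sim E[N(m)]P(S_1>n/2)$, so the claim is that a single cycle causes the slowdown. Let $\e\in(0,1/2)$.

For the lower bound, consider the events
\[
 \Lambda_k=\{r_{k-1}<(1-\e)m,\ r_k-r_{k-1}\le\e m,\ S_k>n/2\},
\]
which are empty for $k>m$. By \eqref{Trep}, each of them implies $T_m>n$. The independence of the cycles and Bonferroni's inequality give
\[
 P(T_m>n)\ge E[N((1-\e)m)]\big(P(S_1>n/2)-P(r_1>\e m)\big)-m^2P(S_1>n/2)^2.
\]
Since $\gamma>1/2$, \eqref{rtail} shows that $P(r_1>\e m)=o(n^{-\d/2})$. Since $\gamma<\d/2$, the last term is $\bigo(a_n^2)=o(a_n)$. Thus $\liminf P(T_m>n)/a_n\ge1-\e$.

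For the upper bound, recall that $Z_i\le V_{m+i}$ and that $Z$ is absorbed at $0$. Hence \eqref{Trep} gives $T_m\le m+2\sum_{k\le N(m)}S_k$, where $N(m)\le m$. Put $y=n^\nu$, with $\nu\in(0,1)$ so close to $1$ that
\[
 \gamma+\d/2<\nu\d\qquad\text{and}\qquad\beta:=\gamma/\nu<1\wedge(\d/2).
\]
For large $n$ we have $m\le\e n$, and then $T_m>n$ implies at least one of the following.
\begin{itemize}
\item[(a)] $S_k>(1-2\e)n/2$ for some $k$ with $r_{k-1}<m$.
\item[(b)] At least two of $S_1,\dots,S_m$ exceed $y$.
\item[(c)] $\sum_{k\le m}(S_k\wedge y)>\e n/2$.
\end{itemize}
The probability of (a) is at most $E[N(m)]P(S_1>(1-2\e)n/2)\sim(1-2\e)^{-\d/2}a_n$. The probability of (b) is $\bigo(m^2y^{-\d})=o(a_n)$. For (c), use $e^u\le1+2u^\beta$ on $[0,1]$ and $E[S_1^\beta]<\infty$ to get
\[
 E\bigg[\exp\Big(\frac1y\sum_{k\le m}(S_k\wedge y)\Big)\bigg]\le\big(1+2n^{-\gamma}E[S_1^\beta]\big)^m=\bigo(1).
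\]
So (c) has probability $\bigo(\exp(-\e n^{1-\nu}/2))=o(a_n)$. Letting $\e\to0$ in the lower and upper bounds proves \eqref{superT}.

To treat the position, take $m=\fl{n^\gamma}$ and $k=\cl{\e m}$. By Lemma \ref{lem:back},
\[
 P(T_m>n)\le P(X_n<n^\gamma)\le P(T_{m+k}>n)+Ck^{1-\d}.
\]
The last term is $o(n^{\gamma-\d/2})$ because $\gamma>1/2$. Applying \eqref{superT} to $m$ and to $m+k$, and then letting $\e\to0$, completes the proof of part \ref{super}. \qed

\section{Diffusive and sub-diffusive slowdowns of the hitting times}\label{sec:T}

We now prove \eqref{Tunif}. For the rest of the paper $p=1+\d$, and $V$ and $Z$ are the chains with target $m$, so that $Z_0=V_m$.

\subsection{Lower bound}
We need two lemmas. The first contains the moment estimate announced in the introduction, and the second is a consequence of it.

\begin{lem}\label{lem:mom}
For all integers $m\ge1$ and $t\ge0$,
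\[
 cm^2\le E[Z_t^p]\le Cm^2\qquad\text{and}\qquad E[Z_t^{p+1}]\le Cm^2(m+t).
\]
Moreover, $P(Z_t>0)\le Cm^2t^{-p}$ for $t\ge1$.
\end{lem}

\begin{lem}\label{lem:PZ}
There is an integer $b\ge1$ such that $P(Z_{bk}\ge k)\ge cm^2k^{-p}$ for all integers $k\ge m\ge1$.
\end{lem}

Before proving the lemmas we deduce the lower bound in \eqref{Tunif}. Let $m\le2\sqrt n$ and $k=\cl{\sqrt{n/\e_0}}$, so that $k\ge2M\sqrt n\ge m\vee2M$. Given $Z_{bk}\ge k$, monotonicity and Lemma \ref{lem:stay} show that with probability at least $3/4$ we have $Z_{bk+i}\ge k/2$ for all $0\le i\le\e_0k$. In that case \eqref{Trep} gives $T_m>\e_0k^2\ge n$. Therefore
\[
 P(T_m>n)\ge\tfrac34P(Z_{bk}\ge k)\ge cm^2n^{-p/2}.
\]

\begin{proof}[Proof of Lemma \ref{lem:mom}]
First let $L,f,g$ be those of the chain $V$, for which $\a=\d$. We use repeatedly that $E[\phi(V_m)]=\sum_{i<m}E[L\phi(V_i)]$ when $\phi(0)=0$. By Lemma \ref{lem:lyap} and \eqref{comp},
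\[
 Lg(0)\,E[N(m)]\le E[g(V_m)]\le E[V_m^\d]\le E[f(V_m)]\le Lf(0)\,E[N(m)].
\]
Here $Lg(0)=E[g(F_0(1))]>0$ by \eqref{ellip}. So \eqref{renew} gives $cm\le E[V_m^\d]\le Cm$. Next, Lemma \ref{lem:drift} shows that for all $k\ge0$,
\[
 k^\d-C\le Lk^p\le C(1+k^\d)\qquad\text{and}\qquad Lk^{p+1}\le C(1+k^p).
\]
Summing over generations, we obtain in turn
\begin{equation}\label{Vmom}
 cm^2-Cm\le E[V_m^p]\le Cm^2\qquad\text{and}\qquad E[V_m^{p+1}]\le Cm^3.
\end{equation}

Now let $L$ and $g$ be those of the chain $Z$, for which $\a=p$. The upper bounds on $E[Z_t^p]$ and $P(Z_t>0)$ follow from \eqref{Vmom} and Lemma \ref{lem:life}. Since $g(Z_t)$ is a submartingale, $E[Z_t^p]\ge E[g(V_m)]$. The right side is at least $cm^2-Cm$ by \eqref{comp} and \eqref{Vmom}, and it is positive for every $m$ because $V_m\ge F_0(1)$ is unbounded. This proves the lower bound. Finally, $Lk^{p+1}\le Ck^p$ for all $k\ge0$, by Lemma \ref{lem:drift} and because $0$ is absorbing. Hence
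\[
 E[Z_t^{p+1}]\le E[V_m^{p+1}]+C\sum_{i<t}E[Z_i^p]\le Cm^2(m+t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:PZ}]
Let $t=bk$, and split $E[Z_t^p]$ according to whether $Z_t<k$, $k\le Z_t\le b^2k$ or $Z_t>b^2k$. By Lemma \ref{lem:mom},
\begin{align*}
 cm^2&\le k^pP(Z_t>0)+(b^2k)^pP(Z_t\ge k)+\frac{E[Z_t^{p+1}]}{b^2k}\\
 &\le(b^2k)^pP(Z_t\ge k)+Cm^2\big(b^{-p}+b^{-1}\big),
\end{align*}
where $c$ and $C$ do not depend on $b$. Choose $b$ so large that the last term is at most half of the left side.
\end{proof}

\subsection{Upper bound}
Let $m\le2\sqrt n$ and $t=\cl{\sqrt n}$. On the event $\{Z_t=0\}$, \eqref{Trep} says that $T_m$ is equal to
\[
 U=m+2\sum_{i<m}V_i+2\sum_{i<t}Z_i.
\]
By \eqref{Vmom} and Lemma \ref{lem:mom}, every term of the two sums has $p$-th moment at most $Cm^2$. Minkowski's inequality therefore gives $E[U^p]\le C(m+t)^pm^2\le Cm^2n^{p/2}$, and so
\[
 P(T_m>n)\le P(Z_t>0)+n^{-p}E[U^p]\le Cm^2n^{-p/2}.
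\]
This completes the proof of \eqref{Tunif}. \qed

\section{Diffusive and sub-diffusive slowdowns of the position}\label{sec:X}

It remains to prove \eqref{Xunif}. Its upper bound follows from Lemma \ref{lem:back} with $m=k=\fl{\sqrt n}$, together with the upper bound in \eqref{Tunif} for $T_{2m}$.

For the lower bound we bring the walk to the center of an interval of negative sites that has no cookies left. Let $m=\fl{\eta\sqrt n}$, where $\eta\in(0,1)$ will be chosen below, and set
\[
 x=-4bm,\qquad h=\fl{\e_0m/2},\qquad I=[x-2h,x]\cap\Z.
\]
Assume that $n$ is large enough that $m\ge2M$ and $h\ge1$. Define a stopping time for the walk by
\[
 \theta=\inf\{j\ge 0:\ X_j=x-h\text{ and }D_y^j\ge M\text{ for all }y\in I\}.
\]
We claim that, with $c$ independent of $\eta$,
\begin{equation}\label{theta}
 P(\theta<T_m)\ge cm^{1-\d}.
\end{equation}

Let $\Gamma_1=\{Z_{4bm}\ge4m\}$. This event is determined by the $F_y$ with $y\ge x$, and $P(\Gamma_1)\ge cm^{1-\d}$ by Lemma \ref{lem:PZ}. Let $Z'$ and $Z''$ be the solutions of the recursion $Y_i=F_{x-i}(Y_{i-1})$ that start from $m$ and from $4m$, and let
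\[
 \Gamma_2=\{m/2\le Z'_i\le3m/2\text{ and }Z''_i\ge2m\text{ for all }0\le i\le2h\}.
\]
This event is determined by the $F_y$ with $y<x$, so it is independent of $\Gamma_1$. Two applications of Lemma \ref{lem:stay} give $P(\Gamma_2)\ge1/2$.

Suppose that both events occur. Since $D_x^{T_m}=Z_{4bm}\ge4m$, the walk steps from $x-1$ to $x$ at least $4m$ times before $T_m$. Let $s'<s''$ be the times at which it completes the $m$-th and the $4m$-th of these steps. Then $X_{s'}=X_{s''}=x$, $D_x^{s'}=m$ and $D_x^{s''}=4m$, so \eqref{RK} gives
\[
 D_{x-i}^{s'}=Z'_i\quad\text{and}\quad D_{x-i}^{s''}=Z''_i\qquad\text{for all }i\ge0.
\]
In particular $D_y^{s'}\ge m/2\ge M$ for all $y\in I$. Also $Z''_h>Z'_h$, so the walk visits $x-h$ between times $s'$ and $s''$. Hence $\theta<T_m$, which proves \eqref{theta}.

Combining \eqref{theta} with the upper bound in \eqref{Tunif}, and using $n^{-1/2}\le\eta/m$, we get
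\[
 P(\theta\le n)\ge P(\theta<T_m)-P(T_m>n)\ge(c-C\eta^p)m^{1-\d}.
\]
Fix $\eta$ so small that $C\eta^p\le c/2$. From time $\theta$ until it leaves $I$, the walk is a simple symmetric random walk started at the center of $I$. Such a walk stays in $I$ for $n$ steps with probability at least $\cos^n\lambda$, where $\lambda=\pi/(2h+2)$. Indeed, $y\mapsto\cos(\lambda(y-x+h))$ is an eigenfunction, with eigenvalue $\cos\lambda$, of its transition matrix restricted to $I$, and this function attains its maximum $1$ at the center. Since $h\asymp\sqrt n$, the quantity $\cos^n\lambda$ is bounded away from $0$. As $I$ consists of negative sites, for all large $n$ we have
\[
 P(X_n<0)\ge P(\theta\le n)\cos^n\lambda\ge cn^{\frac{1-\d}2}.
\]
The finitely many remaining values of $n$ are covered by $P(X_n=-n)=(\E[1-\w(0,1)])^n>0$.

This proves Theorem \ref{th:unif}. Part \ref{sub} of Theorem \ref{th:main} follows by taking $m=\fl{n^\gamma}$ in \eqref{Tunif}, and by applying \eqref{Xunif} to the inclusions $\{X_n<0\}\subset\{X_n<n^\gamma\}\subset\{X_n\le\sqrt n\}$. \qed

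\end{document}
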